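\documentclass[oneside,a4paper,10pt]{amsart}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{{}_2F_1}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title{An elementary count of the real eigenvalues of a gaussian tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short and elementary proof of Breiding's theorem on the expected number of real eigenvalues of a gaussian tensor in $(\R^n)^{\otimes(d+1)}$, including the Edelman--Kostlan--Shub formula on which it rests.
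\end{abstract}
\maketitle

\section{Introduction}

Like a real matrix, a real tensor has a number of real eigenvalues that varies with its entries, and one may ask for the average. For gaussian matrices the average was found by Edelman, Kostlan and Shub \cite{EKS}, and for gaussian tensors by Breiding \cite{Breiding}. In this paper we derive both results from the area formula and calculus.

Let $n,d\geq 1$. A tensor $A=(A_{j,i_1,\ldots,i_d})\in(\R^n)^{\otimes(d+1)}$ gives a polynomial map $f_A=(f_1,\ldots,f_n)$, where
\[
f_j(x)=\sum_{1\leq i_1,\ldots,i_d\leq n}A_{j,i_1,\ldots,i_d}\;x_{i_1}\cdots x_{i_d}.
\]
An \emph{eigenpair} of $A$ is a solution $(v,\lambda)$ of $f_A(v)=\lambda v$ with $v\neq0$. It is identified with $(\tau v,\tau^{d-1}\lambda)$ for all $\tau\in\C^\times$. By a theorem of Cartwright and Sturmfels \cite{CS}, a generic tensor has $D(n,d):=\sum_{i=0}^{n-1}d^i$ classes of complex eigenpairs. The classes of real eigenpairs correspond bijectively to the lines $\R v\subset\R^n$ with $f_A(v)\in\R v$, which we call the \emph{eigenlines} of $A$.

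A vector, matrix or tensor is called \emph{gaussian} if its entries are independent $N(0,1)$ variables. We write $E_{n,d}$ for the expected number of eigenlines of a gaussian tensor $A\in(\R^n)^{\otimes(d+1)}$. The result to be proved is \cite[Theorem 1.1]{Breiding}.

\begin{thm}[Breiding]\label{main}
\leavevmode
\begin{enumerate}
\item We have $E_{1,d}=1$, and for $n>1$
\[
E_{n,d}=\frac{2^{n-1}d^{n/2}\,\Gamma(n-\frac12)}{\sqrt\pi\,(d+1)^{n-\frac12}\,\Gamma(n)}
\Big[2(n-1)\,\F\big(1,n-\tfrac12;\tfrac32;\tfrac{d-1}{d+1}\big)+\F\big(1,n-\tfrac12;\tfrac{n+1}2;\tfrac1{d+1}\big)\Big].
\]
\item For $n>1$,
\[
E_{n,d}=\frac{\Gamma(n-\frac12)}{\sqrt\pi\,\Gamma(n-1)}
\Bigg(\frac{d^{n/2}}{\sqrt{d+1}}\sum_{j=0}^{n-2}\binom{n-2}{j}\frac{\big(-\frac{d-1}{d+1}\big)^j}{j+\frac12}
+2^{n-2}\sum_{j=0}^{k-1}(-1)^j\binom{k-1}{j}\,b_j\Bigg),
\]
where
\[
b_j=\frac{\big(\frac1{d+1}\big)^{j+k-\frac12}}{j+k-\frac12}\quad\text{if }n=2k,
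\qquad
b_j=\frac{1-\big(\frac d{d+1}\big)^{j+k+\frac12}}{j+k+\frac12}\quad\text{if }n=2k+1.
\]
\item If $d$ is fixed and $n\to\infty$, then $E_{n,d}/\sqrt{D(n,d)}$ tends to $\sqrt{2/\pi}$ for $d=1$, and to $1$ for $d>1$.
\item If $n>1$ is fixed and $d\to\infty$, then $E_{n,d}/\sqrt{D(n,d)}$ tends to $1$.
\item For $|z|<1/\sqrt d$,
\[
\sum_{n=1}^\infty E_{n,d}\,z^n=\frac{z\,\Big(1-z\sqrt d+z\sqrt{d-2z\sqrt d+1}\,\Big)}{(1-z^2)(1-z\sqrt d)}.
\]
\end{enumerate}
\end{thm}

As in \cite{Breiding}, the count reduces to $\E|\det(G+tI)|$ for a gaussian matrix $G$, and the difficulty lies in the absolute value. In \cite{Breiding} this expectation is imported: it is a moment of the noncentral Wishart distribution \cite[Theorem 10.3.7]{Muirhead}, hence a hypergeometric function of a matrix argument, which is evaluated in \cite[Theorem 4.1]{EKS}. The recent Kac--Rice treatment of the matrix case in \cite{Fyo25} also quotes it. The five assertions are then obtained in \cite{Breiding} with tables of integrals, an asymptotic expansion of the incomplete beta function, and computer algebra.

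Our proof rests on two observations. The first is that, when $|\det|$ is written as $\det^2$ times a gaussian integral, orthogonal invariance lets the gaussian weight act on a single column. There it merely changes the mean and the variance. What remains is the second moment of a determinant, which can be read off from the Leibniz formula. The second observation is that $E_{n,d}$ is an explicit multiple of a partial sum of the binomial series of $(1-x)^{-1/2}$, plus an elementary integral with value in $[0,1]$ (Proposition~\ref{step}). Each of the five assertions follows from this in a few lines, and the matrix case $d=1$ needs no separate input.

\subsection{Organization}
Section~\ref{sec:prelim} contains two identities for special functions and the computation of $\E|\det(G+tI)|$. Section~\ref{sec:geo} expresses $E_{n,d}$ through this expectation. Theorem~\ref{main} is proved in Section~\ref{sec:proof}.

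\subsection{Acknowledgements}
Several ideas come from earlier work. The closest precedent for the proof of Theorem~\ref{eks} is due to Fyodorov \cite{Fyo18}. He computes the expectation of $\det(X)^2/\det(2pI+XX^T)^{1/2}$, where $X$ is a shifted gaussian matrix, and recovers the formula of \cite{EKS} at $p=0$. The idea of viewing $|\det|$ as such a ratio, and the one-dimensional integral at which we arrive, are found there. He obtains that integral by the supersymmetry method, which we replace with the one-column argument above.

Proposition~\ref{reduction} is implicit in \cite[Section 4]{Breiding}, where it is derived on a solution manifold of polynomial systems. A Kac--Rice version for more general vector fields is in \cite{Fyo16}. Deducing such formulas from the area formula is standard \cite[Chapter 6]{AW}. Summing the generating function under an integral sign follows \cite{EKS,Breiding}. Lemmata~\ref{beta} and~\ref{second} are classical, and we include their short proofs.

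\section{Preliminaries}\label{sec:prelim}

Throughout, $m\geq1$ is an integer.

\subsection{The area formula}
Let $h:\R^m\to\R^m$ be a $C^1$ map, $Y\subset\R^m$ a Borel set, and $\psi\geq0$ a Borel function on $\R^m$. The area formula \cite[3.2.5]{Federer} states that
\begin{equation}\label{area}
\int_{\R^m}\#\{y\in Y\mid h(y)=\xi\}\;\psi(\xi)\dd\xi=\int_Y|\det Dh(y)|\;\psi(h(y))\dd y.
\end{equation}

\subsection{The beta function and the hypergeometric function}
Let $(a)_k=a(a+1)\cdots(a+k-1)$, and put
\[
c_k:=\frac{(\frac12)_k}{k!},\qquad
\kappa_m:=mc_m=\frac{\Gamma(m+\frac12)}{\sqrt\pi\,\Gamma(m)},\qquad
K_m:=\frac{2^{m/2}\,\Gamma(\frac{m+1}2)}{\sqrt\pi}.
\]
The binomial series and its derivative read
\begin{equation}\label{binom}
\sum_{k\geq0}c_kx^k=(1-x)^{-1/2},\qquad\sum_{m\geq1}\kappa_mx^{m-1}=\tfrac12(1-x)^{-3/2}\qquad(|x|<1).
\end{equation}
We also use the duplication formula $\Gamma(\frac m2)\Gamma(\frac{m+1}2)=2^{1-m}\sqrt\pi\,\Gamma(m)$. Together with $\vol S^{m-1}=2\pi^{m/2}/\Gamma(\frac m2)$ and $\vol\RP^m=\frac12\vol S^m$, it gives
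\begin{equation}\label{volumes}
\frac{\vol S^{m-1}}{(2\pi)^{m/2}}=\frac{K_m}{(m-1)!},\qquad\frac{\vol\RP^m}{(2\pi)^{m/2}}=\frac1{K_m}.
\end{equation}
For $p,r>0$ we write
\[
B(p,r,x):=\int_0^xs^{p-1}(1-s)^{r-1}\dd s,\qquad J(p,r,x):=\int_0^1s^{p-1}(1-xs)^{r-1}\dd s,
\]
so that $B(p,r,x)=x^pJ(p,r,x)$. Recall that $\F(1,b;c;x)=\sum_{k\geq0}\frac{(b)_k}{(c)_k}x^k$.

\begin{lemma}\label{beta}
Let $p,r>0$ and $0\leq x<1$. Then
\begin{enumerate}
\item $\F(1,p+r;p+1;x)=p\,(1-x)^{-r}J(p,r,x)$,
\item $\sum_{k=0}^{m-1}c_k(1-x)^k=\kappa_m\,J(\frac12,m,x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By continuity we may assume $x>0$. Allow $p=0$ as well, and put $u_k=(p+r)_k/(p+1)_k$. Since $(p+r+k)u_k=(p+k+1)u_{k+1}$, termwise differentiation gives a telescoping sum:
\[
\frac{\mathrm d}{\mathrm ds}\Big[s^p(1-s)^r\sum_{k=0}^{N-1}u_ks^k\Big]=s^{p-1}(1-s)^{r-1}\big[p-(p+N)u_Ns^N\big].
\]
For (1), integrate over $[0,x]$, let $N\to\infty$ and divide by $x^p(1-x)^r$. The last term vanishes in the limit because $u_N$ grows at most polynomially. For (2), take $p=0$, $r=\frac12$ and $N=m$, so that $u_k=c_k$. Integration over $[1-x,1]$ gives $\sqrt x\,\sum_{k<m}c_k(1-x)^k=\kappa_mB(\frac12,m,x)$.
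\end{proof}

\subsection{The absolute value of a gaussian determinant}
Let $G$ be a gaussian $m\times m$ matrix.

\begin{lemma}\label{second}
For $s,t\in\R$ we have
\[
\E\det\big(G+\diag(s,t,\ldots,t)\big)^2=(m-1)!\sum_{k=0}^{m-1}(m-k+s^2)\,\frac{t^{2k}}{k!}.
\]
\end{lemma}

\begin{proof}
Expand $\det(G+\diag(t_1,\ldots,t_m))=\sum_{S}\big(\prod_{i\in S}t_i\big)\det G^S$, where $S$ runs over the subsets of $\{1,\ldots,m\}$ and $G^S$ is $G$ with the rows and columns in $S$ deleted. The minor $\det G^S$ is a signed sum of $(m-|S|)!$ squarefree monomials in the entries of $G$. No monomial occurs twice in the whole expansion, and distinct squarefree monomials are orthonormal in $L^2$. So the second moment is $\sum_S(m-|S|)!\prod_{i\in S}t_i^2$. For $(t_1,\ldots,t_m)=(s,t,\ldots,t)$, the sets with $|S\setminus\{1\}|=k$ contribute $\binom{m-1}{k}t^{2k}\big[(m-k)!+s^2(m-1-k)!\big]$, which is the $k$-th term of the claim.
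\end{proof}

\begin{thm}[Edelman--Kostlan--Shub]\label{eks}
For $t\in\R$ we have
\[
\E|\det(G+tI)|=K_m\Bigg[e^{-t^2/2}\sum_{k=0}^{m-1}\frac{t^{2k}}{k!}+\frac{t^{2m}}{(m-1)!}\int_0^1v^{m-1}e^{-t^2v^2/2}\dd v\Bigg].
\]
\end{thm}

\begin{proof}
The matrix $X=G+tI$ is almost surely invertible, and then a linear substitution shows that
\[
|\det X|=(2\pi)^{-m/2}\int_{\R^m}\det(X)^2\,e^{-\|Xx\|^2/2}\dd x.
\]
The law of $X$ is invariant under orthogonal conjugation, so the expectation of the integrand depends only on $r=\|x\|$. Tonelli's theorem, polar coordinates and \eqref{volumes} give
\begin{equation}\label{polar}
\E|\det X|=\frac{K_m}{(m-1)!}\int_0^\infty\Phi(r)\,r^{m-1}\dd r,\qquad\Phi(r):=\E\big[\det(X)^2\,e^{-r^2\|Xe_1\|^2/2}\big].
\end{equation}

The weight in $\Phi(r)$ involves only the first column $y=Xe_1$, which has law $N(te_1,I)$ and is independent of the other columns. Put $v=r/\sqrt{1+r^2}$ and $u=1-v^2=1/(1+r^2)$. Completing the square, we have
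\[
r^2\|y\|^2+\|y-te_1\|^2=u^{-1}\|y-ute_1\|^2+t^2v^2.
\]
Thus the weight times the density of $y$ equals $u^{m/2}e^{-t^2v^2/2}$ times the density of $\sqrt u\,(g+\sqrt u\,te_1)$, where $g$ is a gaussian vector. Taking the factor $\sqrt u$ out of the first column, we get
\[
\Phi(r)=u^{m/2+1}\,e^{-t^2v^2/2}\;\E\det\big(G+\diag(\sqrt u\,t,t,\ldots,t)\big)^2.
\]
Let $\Sigma=\sum_{k<m}t^{2k}/k!$. By Lemma~\ref{second}, the last expectation divided by $(m-1)!$ is
\[
\sum_{k=0}^{m-1}\big(m-t^2v^2+t^2-k\big)\frac{t^{2k}}{k!}=(m-t^2v^2)\,\Sigma+\frac{t^{2m}}{(m-1)!},
\]
because $\sum_{k<m}(t^2-k)t^{2k}/k!$ telescopes. Since $r=u^{-1/2}v$ and $\mathrm dr=u^{-3/2}\dd v$, equation \eqref{polar} becomes
\[
\E|\det X|=K_m\int_0^1\Big[(m-t^2v^2)\,\Sigma+\frac{t^{2m}}{(m-1)!}\Big]v^{m-1}e^{-t^2v^2/2}\dd v.
\]
The coefficient of $\Sigma$ in the integrand is the derivative of $v^me^{-t^2v^2/2}$, so its integral is $e^{-t^2/2}$.
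\end{proof}

\section{Geometric framework}\label{sec:geo}

The space $\R^1$ has a single line, so $E_{1,d}=1$. From now on let $n>1$ and $m=n-1$.

\begin{prop}\label{reduction}
Let $G$ be a gaussian $m\times m$ matrix and let $t\sim N(0,1/d)$ be independent of $G$. Then
\[
E_{n,d}=\frac{d^{m/2}}{K_m}\;\E|\det(G+tI)|.
\]
\end{prop}

\begin{proof}
For a Borel set $Y\subset\RP^m$, let $\mu(Y)$ be the expected number of eigenlines of $A$ in $Y$. If $U\in O(n)$, then $U\circ f_A\circ U^{-1}$ is the polynomial map of the tensor $U^{\otimes(d+1)}A$, which is again gaussian. Hence the measure $\mu$ is $O(n)$-invariant.

We compute $\mu$ in the chart $y=(y_2,\ldots,y_n)\mapsto\R\cdot(1,y)$. The point $y$ is an eigenline if and only if
\[
f_j(1,y)-f_1(1,y)\,y_j=0,\qquad j=2,\ldots,n.
\]
Moving the constant terms to the right, we write this system as $h(y)=\xi$, where $h(0)=0$ and $\xi=(-A_{j,1,\ldots,1})_{j\geq2}$. The vector $\xi$ is gaussian and independent of the polynomial map $h$. Let $\varphi$ be its density. Applying \eqref{area} with $\psi=\varphi$ for fixed $h$, and then averaging over $h$, we get for $Y$ in the chart
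\[
\mu(Y)=\int_Y\rho(y)\dd y,\qquad\rho(y):=\E\big[\,|\det Dh(y)|\,\varphi(h(y))\big].
\]
The function $\rho$ is finite and continuous by dominated convergence. So the invariant measure $\mu$ is locally finite, and it is therefore a constant multiple of the volume of $\RP^m$. In our chart the volume has density $1$ at $y=0$, so the constant is $\rho(0)$. By \eqref{volumes},
\[
E_{n,d}=\rho(0)\vol\RP^m=K_m^{-1}\;\E|\det Dh(0)|.
\]

Finally, $Dh(0)=L-A_{1,\ldots,1}I$, where $L_{ji}$, for $i,j\geq2$, is the sum of the $d$ entries $A_{j,i_1,\ldots,i_d}$ in which one of $i_1,\ldots,i_d$ equals $i$ and the others equal $1$. These groups of entries are pairwise disjoint and do not contain $A_{1,\ldots,1}$. Thus $Dh(0)$ has the law of $\sqrt d\,(G+tI)$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

All five assertions are consequences of the next proposition. We put $q=\frac{d-1}{d+1}$.

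\begin{prop}\label{step}
For $n=m+1>1$ we have $E_{n,d}=P_n+R_n$, where
\begin{align}
P_n&=\frac{d^{n/2}}{\sqrt{d+1}}\sum_{k=0}^{m-1}c_k\Big(\frac2{d+1}\Big)^k=\frac{\kappa_m\,d^{n/2}}{\sqrt{d+1}}\;J\big(\tfrac12,m,q\big),\label{P}\\
R_n&=2^m\kappa_m\,d^{n/2}\int_0^1\frac{v^{m-1}\dd v}{(d+v^2)^{m+\frac12}}=2^{m-1}\kappa_m\,B\big(\tfrac m2,\tfrac n2,\tfrac1{d+1}\big).\label{R}
\end{align}
Moreover, $0\leq R_n\leq1$.
\end{prop}

\begin{proof}
Insert Theorem~\ref{eks} into Proposition~\ref{reduction}. The constant $K_m$ cancels. For $t\sim N(0,1/d)$ and $a\geq0$, the formula for gaussian moments gives
\[
\E\big[t^{2k}e^{-at^2/2}\big]=\sqrt d\;2^k\,k!\,c_k\,(d+a)^{-k-\frac12}.
\]
Taking $a=1$ in the sum and $a=v^2$ in the integral, we obtain the first expressions in \eqref{P} and \eqref{R}. The second expression in \eqref{P} is Lemma~\ref{beta}(2) with $x=q$. The second expression in \eqref{R} comes from the substitution $s=v^2/(d+v^2)$, for which
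\[
s^{\frac m2-1}(1-s)^{\frac n2-1}\dd s=2\,d^{n/2}\,v^{m-1}(d+v^2)^{-m-\frac12}\dd v.
\]
By the duplication formula, $B(\frac m2,\frac n2,1)=\Gamma(\frac m2)\Gamma(\frac{m+1}2)/\Gamma(m+\frac12)=1/(2^{m-1}\kappa_m)$. Hence $R_n\leq1$.
\end{proof}

\subsection{Proof of Theorem 1.1 (1)}
Lemma~\ref{beta}(1), with $(p,r,x)=(\frac12,m,q)$ and with $(p,r,x)=(\frac m2,\frac n2,\frac1{d+1})$, gives
\begin{align*}
2m\;\F\big(1,n-\tfrac12;\tfrac32;q\big)&=m\,2^{-m}(d+1)^m\,J\big(\tfrac12,m,q\big),\\
\F\big(1,n-\tfrac12;\tfrac{n+1}2;\tfrac1{d+1}\big)&=\tfrac m2\,(d+1)^{m+\frac12}\,d^{-n/2}\,B\big(\tfrac m2,\tfrac n2,\tfrac1{d+1}\big).
\end{align*}
The factor in front of the bracket in (1) equals $2^md^{n/2}\kappa_m/\big(m(d+1)^{m+\frac12}\big)$. Multiplied by it, the two right-hand sides become $P_n$ and $R_n$.\qed

\subsection{Proof of Theorem 1.1 (2)}
The factor in front of the bracket in (2) is $\kappa_m$. The integrals in the second expressions for $P_n$ and $R_n$ are
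\[
J\big(\tfrac12,m,q\big)=\int_0^1s^{-\frac12}(1-qs)^{n-2}\dd s,
\qquad
B\big(\tfrac m2,\tfrac n2,\tfrac1{d+1}\big)=
\begin{cases}
\displaystyle\int_0^{1/(d+1)}s^{k-\frac32}(1-s)^{k-1}\dd s,&n=2k,\\[3mm]
\displaystyle\int_{d/(d+1)}^1s^{k-\frac12}(1-s)^{k-1}\dd s,&n=2k+1,
\end{cases}
\]
where we replaced $s$ by $1-s$ in the odd case. Expanding $(1-qs)^{n-2}$ and $(1-s)^{k-1}$ and integrating term by term yields the two sums in (2).\qed

\subsection{Proof of Theorem 1.1 (3)}
Since $0\leq R_n\leq1$ and $D(n,d)\to\infty$, only $P_n$ matters. If $d>1$, then by \eqref{binom} the sum in \eqref{P} converges to $\sqrt{(d+1)/(d-1)}$. Hence $P_n\sim d^{n/2}/\sqrt{d-1}\sim\sqrt{D(n,d)}$. If $d=1$, then $D(n,1)=n$, $q=0$ and $J(\frac12,m,0)=2$. Hence $P_n=\sqrt2\,\kappa_m\sim\sqrt{2n/\pi}$ by Stirling's formula.\qed

\subsection{Proof of Theorem 1.1 (4)}
Again $D(n,d)\to\infty$, so we may discard $R_n$. As $d\to\infty$, the sum in \eqref{P} tends to $c_0=1$. Hence $P_n\sim d^{(n-1)/2}\sim\sqrt{D(n,d)}$.\qed

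\subsection{Proof of Theorem 1.1 (5)}
Put $w=z\sqrt d$ and $\Delta=d+1-2w$. Then $|w|<1$, and $|2wv/(d+v^2)|\leq|w|$ for $0\leq v\leq1$. So the series below converge absolutely and uniformly in $v$. For complex $z$, all roots are principal roots of numbers with positive real part. The first expressions in \eqref{P} and \eqref{R}, combined with \eqref{binom}, give
\begin{align*}
\sum_{n\geq2}P_nz^n&=\frac1{\sqrt{d+1}}\sum_{k\geq0}c_k\Big(\frac2{d+1}\Big)^k\frac{w^{k+2}}{1-w}=\frac{dz^2}{(1-w)\sqrt\Delta},\\
\sum_{n\geq2}R_nz^n&=\int_0^1\frac{2w^2}{(d+v^2)^{3/2}}\sum_{m\geq1}\kappa_m\Big(\frac{2wv}{d+v^2}\Big)^{m-1}\dd v=\int_0^1\frac{w^2\dd v}{(d+v^2-2wv)^{3/2}}\\
&=\frac{w^2}{d-w^2}\bigg[\frac{v-w}{\sqrt{d+v^2-2wv}}\bigg]_{v=0}^{v=1}=\frac{z^2}{1-z^2}\Big(\frac{1-w}{\sqrt\Delta}+z\Big).
\end{align*}
We add these two series and the term $E_{1,d}\,z=z$. Since $d(1-z^2)+(1-w)^2=\Delta$, the result is
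\[
\sum_{n\geq1}E_{n,d}\,z^n=\frac z{1-z^2}+\frac{z^2}{\sqrt\Delta}\Big(\frac d{1-w}+\frac{1-w}{1-z^2}\Big)=\frac{z\,\big(1-w+z\sqrt\Delta\big)}{(1-z^2)(1-w)}.
\]
This is assertion (5), and the proof of Theorem~\ref{main} is complete.\qed

\end{document}
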